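\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\osmall}{\mathrm{o}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Solutions of the nonlocal NLS equation beyond blow-up:\\ a short proof via Hankel operators}
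\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rybalko and Shepelsky continued $H^{1,1}$ solutions of the nonlocal nonlinear Schr\"odinger equation
$\I\partial_tq(x,t)+\partial_x^2q(x,t)+2\sigma q^2(x,t)\overline{q(-x,t)}=0$
past their blow-up points, for data with $L$ solitons and small reflection coefficients.
We give a short proof of their theorem.
Solitons and radiation enter a single Fredholm equation, which yields existence and approximation by smooth solutions without any smallness condition.
The behavior at infinity follows from one integration by parts and a Neumann series, in place of nonlinear steepest descent.
The original statement needs three amendments, and we show by examples that each is necessary.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for the nonlocal nonlinear Schr\"odinger (NNLS) equation
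\begin{subequations}\label{ivp}
\begin{align}
\label{nnls}
&\I\partial_tq(x,t)+\partial_x^2q(x,t)+2\sigma q^2(x,t)\overline{q(-x,t)}=0,\qquad x,t\in\R,\quad\sigma=\pm1,\\
&q(x,0)=q_0(x),
\end{align}
\end{subequations}
where $q_0$ belongs to the space $H^{1,1}(\R)=\{f:f,\partial_xf,xf\in L^2(\R)\}$.

Equation \eqref{nnls} and its inverse scattering transform (IST) are due to Ablowitz and Musslimani \cite{AM13,AM16}.
Its solitons can become infinite in finite time, and Genoud \cite{G17} used them to show that smallness in $H^1$ does not prevent blow-up.
Global solutions for weighted Sobolev data that are small in $L^1$ were constructed by Zhao and Fan \cite{ZF} and, with weaker decay, by Takaoka \cite{T26}. Such data carry no solitons.

Rybalko and Shepelsky \cite{RS23} treated data with solitons by defining $q(x,t)$ point by point through a Riemann--Hilbert (RH) problem.
Their main result, \cite[Theorem 6]{RS23}, concerns data with $L$ pairs of eigenvalues and regularized reflection coefficients of modulus less than $1$.
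It asserts that the RH problem is solvable outside a closed set $\B$ lying in a band or a sector, and that $q$ blows up on $\B$.
Moreover, $q$ is approximated away from $\B$ by solutions with Schwartz data, and it approaches an $L$-soliton at infinity.
The proof removes the poles one pair at a time by Blaschke--Potapov factors and estimates the remaining RH problem with two different triangular factorizations.
The long-time behavior is imported from the nonlinear steepest descent and $\bar\partial$ analyses in \cite{RS19,LYF}. We know of no other proof.

Our aim is a proof that needs none of these steps. It rests on three observations.
First, the poles can be absorbed into the reflection coefficients. The RH problem then becomes one Fredholm equation, $\B$ is the set where its operator is not invertible, and approximation reduces to continuity of the inverse.
Second, the nonlocal symmetry makes it enough to work on $x\ge0$.
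Third, the pole-free problem depends on $(x,t)$ essentially through one orthogonal projection. This projection converges strongly in every direction at infinity, so one can pass to the limit term by term in a Neumann series.

The tools are classical. The Fredholm equation is the Marchenko equation \cite{AKNS}; see \cite{GR} for its Hankel operator form and \cite{SW} for the link between singularities and non-invertibility.
The calculus in Section \ref{smooth} is that of P\"oppe \cite{P84}, applied to local and nonlocal NLS systems in \cite{DMS}.
Adding all solitons at once by a matrix polynomial is the method of Neugebauer and Meinel \cite{NM}.
The limit of the projection is a form of Dollard's theorem on free wave packets \cite{D69}. Quantitative estimates of this kind underlie the real-variable approach of Varzugin \cite{V96} and Do \cite{Do} to oscillatory RH problems.

Read literally, \cite[Theorem 6]{RS23} is false at three points, and we prove it with the following amendments.
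\begin{enumerate}[(a)]
\item $\B$ is the exact set where the RH problem has no solution. For $L=1$ this is the set of \cite{RS23}. For $L>1$ the recursively defined set of \cite{RS23} can also contain points where $q$ is smooth.
\item In the proof in \cite{RS23}, ``$q=\infty$ on $\B$'' means that a denominator vanishes. We prove this, and also that $|q(x,t)|+|q(-x,t)|$ is unbounded near every point of $\B$. The first term alone can stay bounded.
\item The limiting soliton must include the phase shifts caused by the radiation, as it does in \cite{LYF}.
\end{enumerate}
We also give a quantitative meaning to the requirement that $(x,t)$ avoid the singularities of the soliton.

Section \ref{ist} reduces the RH problem to the Fredholm equation, and Section \ref{smooth} treats Schwartz data.
The main result, Theorem \ref{main}, is stated and proved in Section \ref{rough}.
Appendix \ref{app}, which the proof does not use, justifies the amendments.

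\section{IST method in the form of a Fredholm equation}\label{ist}

We write $\theta=\theta(x,t,k)=2kx+4k^2t$ and $\sigma_3=\operatorname{diag}(1,-1)$. The $j$-th column of a matrix $X$ is $X^{[j]}$, and a dot denotes $d/dk$.
Let $\Ha_\pm$ be the $L^2$ Hardy spaces of the half-planes $\C^\pm$.
The Cauchy integral $\Ca h(k)=\frac1{2\pi\I}\int_\R\frac{h(\zeta)}{\zeta-k}d\zeta$ has boundary values $\Ca_\pm h$, and $\pm\Ca_\pm$ are the orthogonal projections of $L^2(\R)$ onto $\Ha_\pm$.

\subsection{Direct transform}

We recall the standard facts from \cite{AKNS,AM16}. Put $p_0(x)=-\sigma\overline{q_0(-x)}$, and let $\Phi_j=\Psi_je^{-\I kx\sigma_3}$, $j=1,2$, be the Jost solutions of
\begin{equation}\label{ZS}
\partial_x\Phi+\I k\sigma_3\Phi=\begin{pmatrix}0&q_0\\p_0&0\end{pmatrix}\Phi,\qquad \Psi_j\to I\ \text{ as }x\to(-1)^j\infty.
\end{equation}
The columns $\Psi_1^{[1]},\Psi_2^{[2]}$ are bounded and analytic in $\C^+$, and $\Psi_2^{[1]},\Psi_1^{[2]}$ in $\C^-$. They are continuous up to $\R$ and depend continuously on $q_0\in L^1$, uniformly in $k$. Also $2\I k(\Psi_2)_{12}\to q_0(x)$ as $k\to\I\infty$. For real $k$,
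\begin{equation}\label{S}
\Phi_1=\Phi_2S,\qquad S(k)=\begin{pmatrix}a_1(k)&-\sigma\overline{b(-k)}\\b(k)&a_2(k)\end{pmatrix},
\end{equation}
where $a_1=\det(\Psi_1^{[1]},\Psi_2^{[2]})$ and $a_2=\det(\Psi_2^{[1]},\Psi_1^{[2]})$ tend to $1$ at infinity in their half-planes. As in \cite{RS23}, the following is assumed throughout.

\begin{assumption}\label{A1}
The functions $a_1,a_2$ have no real zeros. Their zeros form finite sets $\Z_1\subset\C^+$, $\Z_2\subset\C^-$ and are simple.
\end{assumption}

Put $\Z=\Z_1\cup\Z_2$, $r_1(k)=b(k)/a_1(k)$ and $r_2(k)=\overline{b(-k)}/a_2(k)$. Define the norming constants $\nu_z$ by
\begin{equation}\label{nu}
\Phi_1^{[1]}(z)=\nu_z\Phi_2^{[2]}(z)\quad(z\in\Z_1),\qquad
\Phi_1^{[2]}(z)=\nu_z\Phi_2^{[1]}(z)\quad(z\in\Z_2).
\end{equation}
The involution $X^\sharp(x,k)=\Lambda\overline{X(-x,-\bar k)}\Lambda^{-1}$, $\Lambda=\left(\begin{smallmatrix}0&\sigma\\1&0\end{smallmatrix}\right)$, exchanges $\Phi_1$ and $\Phi_2$. Hence
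\begin{equation}\label{sym}
S^\sharp=S^{-1},\qquad \Z_j=-\overline{\Z_j},\qquad \nu_z\overline{\nu_{-\bar z}}=\sigma.
\end{equation}
The next statement is known \cite{BC,Z98}; we include a proof for completeness.

\begin{proposition}\label{direct}
Assumption \ref{A1} defines an open subset of $H^{1,1}(\R)$, on which $r_j\in H^{1,1}(\R)$, the zeros $z\in\Z_j$, and the numbers $\nu_z$, $\dot a_j(z)$ depend continuously on $q_0$. If $q_0\in\mathcal S(\R)$, then $r_j\in\mathcal S(\R)$.
\end{proposition}

\begin{proof}
Iteration of \eqref{ZS} expresses each entry of $S-I$ as a sum of integrals
\[
S_n(k)=\int_{y_1>\dots>y_n}w_1(y_1)\cdots w_n(y_n)e^{\pm2\I k(y_1-y_2+y_3-\cdots)}dy,\qquad w_j\in\{q_0,p_0\},
\]
with $n$ even on the diagonal and odd off it. Suppose that $|w_l|\le w$ for $l\ne j$. Plancherel's theorem in $y_j$ and Minkowski's inequality in the other variables give
\[
\|S_n\|_{L^2}\le\sqrt\pi\,\|w_j\|_{L^2}\|w\|_{L^1}^{n-1}/(n-1)!.
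\]
Now $\partial_kS_n$ is a sum of $n$ such integrals, each with one $w_j$ replaced by $\pm2\I yw_j$.
For odd $n$, a common shift of all the $w_j$ by $h$ multiplies $S_n$ by $e^{\mp2\I kh}$. So $\mp2\I kS_n$ is a sum of $n$ such integrals, each with one $w_j$ replaced by $w_j'$.
Thus the series for $a_j-1$ converge in $H^1$ and the series for $b$ converges in $H^{1,1}$, uniformly for bounded $q_0$. Their terms are bounded multilinear maps, hence continuous.
For Schwartz data both operations can be repeated, so $b\in\mathcal S(\R)$ and $a_j-1\in H^m$ for all $m$.
The claims about $r_j$ follow. The others follow from Rouch\'e's theorem and the continuity of the Jost solutions.
\end{proof}

\subsection{Inverse transform}

For $z\in\Z_j$ put $c_z(x,t)=\nu_ze^{(-1)^{j+1}\I\theta(x,t,z)}/\dot a_j(z)$, so that
\begin{equation}\label{cz}
|c_z(x,t)|=|c_z(0,0)|\,e^{-2|\Im z|(x+4t\Re z)}.
\end{equation}

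\noindent\textbf{Basic RH problem.} Given $(x,t)$, find a $2\times2$ matrix $M(k)$, meromorphic off $\R$, whose column $M^{[j]}$ has at most simple poles at $\Z_j$ and no others, such that $M-I$ minus its polar parts lies in $\Ha_\pm$ in $\C^\pm$, and
\begin{subequations}\label{RH}
\begin{gather}
M_+=M_-\begin{pmatrix}1+\sigma r_1r_2&\sigma r_2e^{-\I\theta}\\r_1e^{\I\theta}&1\end{pmatrix}\quad\text{on }\R,\\
\Res_{k=z}M^{[1]}=c_zM^{[2]}(z)\quad(z\in\Z_1),\qquad \Res_{k=z}M^{[2]}=c_zM^{[1]}(z)\quad(z\in\Z_2).
\end{gather}
\end{subequations}

\begin{definition}[Pointwise $H^{1,1}$ solution \cite{RS23}]
Call $(x,t)$ regular if the basic RH problem has a solution there, and let $\B$ be the set of all other points. At regular points put
\begin{equation}\label{rec}
q(x,t)=2\I\lim_{k\to\pm\I\infty}kM_{12},\qquad p(x,t)=-2\I\lim_{k\to\pm\I\infty}kM_{21}.
\end{equation}
The function $q$ is the pointwise $H^{1,1}$ solution of \eqref{ivp}.
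\end{definition}

The limits exist and do not depend on the sign, because $M_+-M_-\in L^1(\R)$.

We collect all the spectral data in two solutions of the free equations $\partial_tF=\I\partial_x^2F$, $\partial_tG=-\I\partial_x^2G$:
\[
F(x,t)=-\frac\sigma\pi\int_\R r_2e^{-\I\theta}dk+2\I\sum_{z\in\Z_2}c_z,\qquad
G(x,t)=\frac1\pi\int_\R r_1e^{\I\theta}dk-2\I\sum_{z\in\Z_1}c_z.
\]
The Fourier transform preserves $H^{1,1}$, and $(t,r)\mapsto e^{4\I k^2t}r$ is continuous in this space.
So by Proposition \ref{direct} and \eqref{cz}, $F(\cdot,t)$ and $G(\cdot,t)$ depend continuously on $(t,q_0)$ in $H^{1,1}(a,\infty)$ for every $a\in\R$.

On $L^2(0,\infty)$ we use the bilinear form $\langle u,v\rangle=\int_0^\infty uv\,dy$. For fixed $(x,t)$ let
\[
f(y)=F(x+y,t),\qquad (H_Fu)(y)=\int_0^\infty F(x+y+y',t)u(y')\,dy',
\]
and define $g$, $H_G$ from $G$ in the same way.
The squared Hilbert--Schmidt norm of $H_F$ is $\int_0^\infty y|f|^2dy$. Hence $H_F$ is compact and depends continuously on $(x,t,q_0)$, and
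\begin{equation}\label{est}
(1+x)\|f\|+\|\partial_xf\|+(1+x)^{1/2}\|H_F\|\le C\|F(\cdot,t)\|_{H^{1,1}(0,\infty)},\qquad x\ge0.
\end{equation}
The same holds for $G$. Put $A=I-H_FH_G$; its transpose is $A^T=I-H_GH_F$. Where $A$ is invertible, put
\[
\beta=A^{-1}f,\qquad\tilde\beta=(A^T)^{-1}g,\qquad\omega=H_F\tilde\beta,\qquad\tilde\omega=H_G\beta.
\]

\begin{proposition}\label{inverse}
\begin{enumerate}[(i)]
\item A point is regular if and only if $A$ is invertible there. In particular, $\B$ is closed. At a regular point $M$ is unique, $\det M=1$, and
\begin{equation}\label{q}
q=\beta(0)=F+\langle f,\tilde\omega\rangle,\qquad p=\tilde\beta(0)=G+\langle g,\omega\rangle.
\end{equation}
\item $\B$ is invariant under $x\mapsto-x$, and $p(x,t)=-\sigma\overline{q(-x,t)}$.
\item All points $(x,0)$ are regular, and $q(x,0)=q_0(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (i). Conditions \eqref{RH} act on each row separately. Consider a row $m=(m_1,m_2)$ normalized to a constant $(e_1,e_2)$ at infinity. Put $u=m_1|_{\C^-}\in e_1+\Ha_-$, $v=m_2|_{\C^+}\in e_2+\Ha_+$, and
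\[
\rho_1=r_1e^{\I\theta}-\sum_{z\in\Z_1}\frac{c_z}{k-z},\qquad\rho_2=\sigma r_2e^{-\I\theta}+\sum_{z\in\Z_2}\frac{c_z}{k-z}.
\]
The jump condition reads $m_{1+}=u+r_1e^{\I\theta}v$, $m_{2-}=v-\sigma r_2e^{-\I\theta}u$. These functions extend to $\C^+$ and $\C^-$ with the prescribed residues exactly when
\begin{equation}\label{uv}
u+\rho_1v\in e_1+\Ha_+,\qquad v-\rho_2u\in e_2+\Ha_-.
\end{equation}
Write $u=e_1+\int_0^\infty\hat u(y)e^{-2\I ky}dy$ and $v=e_2+\int_0^\infty\hat v(y)e^{2\I ky}dy$.
For $y>0$, residue calculus gives $\frac1\pi\int\rho_1e^{2\I ky}dk=g(y)$ and $\frac1\pi\int\rho_2e^{-2\I ky}dk=-f(y)$. So \eqref{uv} is equivalent to
\begin{equation}\label{GLM}
\hat u+H_G\hat v=-e_2g,\qquad\hat v+H_F\hat u=-e_1f.
\end{equation}
If $A$ is invertible, this system is uniquely solvable, and the rows of $M$ correspond to $(\hat u,\hat v)=(\tilde\omega,-\beta)$ and $(-\tilde\beta,\omega)$.
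The functions $\beta=f+H_F\tilde\omega$ and $\tilde\beta=g+H_G\omega$ are bounded and continuous, so \eqref{rec} gives \eqref{q}.

For any two solutions $(u,v)$, $(u',v')$ of \eqref{uv}, the determinant
\[
uv'-vu'=(u+\rho_1v)v'-v(u'+\rho_1v')=u(v'-\rho_2u')-(v-\rho_2u)u'
\]
extends to both half-planes, and by Liouville's theorem equals $e_1e_2'-e_2e_1'$.
So if $M$ exists, then $\det M=1$, and a row with $e_1=e_2=0$ is parallel to both rows of $M$ and must vanish.
Thus $A$ is injective, and by the Fredholm alternative it is invertible.

Items (ii) and (iii). For any $t$, define $\Psi_1,\Psi_2$ by
\[
M=(\Psi_1^{[1]}/a_1,\Psi_2^{[2]})\ \text{ in }\C^+,\qquad M=(\Psi_2^{[1]},\Psi_1^{[2]}/a_2)\ \text{ in }\C^-.
\]
The RH problem says that the columns of $\Psi_j-I$ lie in the corresponding Hardy spaces and that $\Phi_j=\Psi_je^{-\I\theta\sigma_3/2}$ satisfy \eqref{S} and \eqref{nu}.
By \eqref{sym}, these conditions are preserved by $(\Psi_1,\Psi_2)\mapsto(\Psi_2^\sharp,\Psi_1^\sharp)$, which takes solutions at $(-x,t)$ to solutions at $(x,t)$.
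So $\B$ is symmetric, and uniqueness gives $\Psi_2=\Psi_1^\sharp$. (This symmetry is part of the RH problem in \cite{RS23}.) Its $(1,2)$ entry as $k\to\I\infty$ yields (ii).

At $t=0$ the Jost solutions satisfy the same conditions. Indeed, their columns are bounded and analytic, and $\Psi_j-I\in L^2(\R)$ by the estimate for $S_n$ with the $y_j$ restricted to a half-line. This proves (iii).
\end{proof}

\section{Smooth solutions}\label{smooth}

In this section $q_0\in\mathcal S(\R)$. Then $F$ and $G$ are smooth, and all their derivatives decay rapidly as $x\to+\infty$, locally uniformly in $t$. Hence all the functions and kernels below are smooth off $\B$. We write $f\otimes g$ for the operator $u\mapsto\langle g,u\rangle f$.

\begin{lemma}\label{calc}
For all $(x,t)$,
\begin{equation}\label{dA}
\partial_xA=f\otimes g,\qquad\partial_tA=\I(\partial_xf\otimes g-f\otimes\partial_xg).
\end{equation}
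At regular points,
\begin{align}
\label{xeq}\partial_x\omega&=-p\beta,&\partial_x\beta&=\partial_y\beta-q\omega,\\
\label{teq}\I\partial_t\omega-\partial_x^2\omega&=2p\,\partial_x\beta,&\I\partial_t\beta+\partial_x^2\beta&=2qp\beta.
\end{align}
The same equations hold for $\tilde\omega,\tilde\beta$ with $q,p$ exchanged and $\partial_t$ replaced by $-\partial_t$.
\end{lemma}

\begin{proof}
The kernel of $I-A$ is $\int_x^\infty F(s+y,t)G(s+y',t)\,ds$, so \eqref{dA} follows from the free equations.
Since $\partial_x\beta=A^{-1}\partial_xf-\langle g,\beta\rangle\beta$ and $\partial_x\tilde\beta=(A^T)^{-1}\partial_xg-\langle g,\beta\rangle\tilde\beta$, we get
\[
\partial_xA^{-1}=-\beta\otimes\tilde\beta,\qquad\I\partial_tA^{-1}=\partial_x\beta\otimes\tilde\beta-\beta\otimes\partial_x\tilde\beta.
\]
The kernel of $A^{-1}-I=A^{-1}H_FH_G$ at $y'=0$ is $A^{-1}H_Fg=\omega$.
Therefore $\partial_x\omega=-p\beta$ and $\I\partial_t\omega=p\,\partial_x\beta-\beta\,\partial_xp$, which give both equations for $\omega$. Exchanging $F$ and $G$ gives those for $\tilde\omega$.

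Applying $\partial_x-\partial_y$ to $\beta=f+H_F\tilde\omega$ leaves only $H_F\partial_x\tilde\omega=-q\omega$ on the right.
Applying $\I\partial_t+\partial_x^2$ to $A\beta=f$ and using \eqref{dA}, we obtain
\[
A(\I\partial_t+\partial_x^2)\beta=-2f\,\partial_x\langle g,\beta\rangle=-2f\,\partial_x\tilde\omega(0)=2qpf.
\]
The equations for $\tilde\beta$ follow in the same way.
\end{proof}

\begin{theorem}[Schwartz data]\label{schwartz}
Let $q_0\in\mathcal S(\R)$ satisfy Assumption \ref{A1}. Then $q$ is smooth and solves \eqref{ivp} on $\R^2\setminus\B$. For each $t$, it decays rapidly with all its derivatives as $x\to\pm\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{inverse}, the initial condition holds, and the last equation in \eqref{teq} at $y=0$ is \eqref{nnls}.
As $x\to+\infty$ we have $A\to I$, so \eqref{q} shows that $q$ and $p$ decay rapidly with all their derivatives. The decay of $p$ at $+\infty$ is that of $q$ at $-\infty$.
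\end{proof}

\section{Solutions in $H^{1,1}$}\label{rough}

Let $\Pi_j(k)=\prod_{z\in\Z_j}(k-z)$, $\alpha_1=\Pi_1/\Pi_2$ and $\alpha_2=\Pi_2/\Pi_1$. The hypothesis of \cite[Theorem 6]{RS23} consists of Assumption \ref{A1} and the following one.

\begin{assumption}\label{A2}
Each of $\Z_1,\Z_2$ has $L$ points, and $r_j^{\reg}=\alpha_jr_j$ satisfy $\|r_j^{\reg}\|_{L^\infty(\R)}<1$, $j=1,2$.
\end{assumption}

To describe the limiting soliton, let $n_z(x,t)$ be the vector
\[
(1,\,-c_z\dot\alpha_1(z))^T\quad(z\in\Z_1),\qquad(-c_z\dot\alpha_2(z),\,1)^T\quad(z\in\Z_2),
\]
divided by its length. For vectors $h_z=(h_{z,1},h_{z,2})^T$, $z\in\Z$, define the $2L\times2L$ determinant
\[
D[h_z]=\det\big(h_{z,1},zh_{z,1},\dots,z^{L-1}h_{z,1},\ h_{z,2},zh_{z,2},\dots,z^{L-1}h_{z,2}\big)_{z\in\Z}.
\]
Let $D_1[h_z]$ be the same determinant with last column $-2\I z^Lh_{z,1}$. (For $L=0$ take $D=1$, $D_1=0$.) With the principal logarithm, put
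\begin{gather*}
\delta(x,t,k)=\exp\Big\{\frac1{2\pi\I}\int_{\{\zeta\in\R:\,x+4t\zeta<0\}}\frac{\ln(1+\sigma r_1(\zeta)r_2(\zeta))}{\zeta-k}\,d\zeta\Big\},\\
\Delta^{\sol}=D[\delta(x,t,z)^{\sigma_3}n_z],\qquad\Delta_1^{\sol}=D_1[\delta(x,t,z)^{\sigma_3}n_z],\qquad q^{\sol}=\Delta_1^{\sol}/\Delta^{\sol}.
\end{gather*}
By \eqref{dress} below, $q^{\sol}$ is the $L$-soliton given by \eqref{RH} with $r_1=r_2=0$ and with $c_z$ replaced by $c_z\delta(x,t,z)^{\mp2}$ for $z\in\C^\pm$.

\begin{theorem}[Continuation beyond blow-up: $L$ solitons]\label{main}
Let $q_0\in H^{1,1}(\R)$ satisfy Assumption \ref{A1}.
\begin{enumerate}[(i)]
\item $\B$ is closed and nowhere dense. The pointwise $H^{1,1}$ solution $q$ is defined on $\R^2\setminus\B$ by \eqref{q}, and $|q(x,t)|+|q(-x,t)|$ is unbounded near every point of $\B$.
\item Let $q_{0n}\in\mathcal S(\R)$ converge to $q_0$ in $H^{1,1}(\R)$, and let $q_n$, for large $n$, be the solutions from Theorem \ref{schwartz}. Put
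$\hat\B_t^\varepsilon=\{x:|x-x'|<\varepsilon,\ |t-t'|<\varepsilon\text{ for some }(x',t')\in\B\}$. Then for all $\varepsilon,T>0$,
\begin{equation}\label{approx}
\sup_{|t|\le T}\|q_n(\cdot,t)-q(\cdot,t)\|_{H^{1,1}(\R\setminus\hat\B_t^\varepsilon)}\to0,\qquad n\to\infty.
\end{equation}
\end{enumerate}
Suppose that Assumption \ref{A2} also holds.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item There are continuous functions $\Delta,\Delta_1$ on $\R^2$ such that $\B=\{\Delta=0\}$, $q=\Delta_1/\Delta$, and
\begin{equation}\label{asym}
\Delta-\Delta^{\sol}\to0,\qquad\Delta_1-\Delta_1^{\sol}\to0\qquad\text{as }x^2+t^2\to\infty.
\end{equation}
In particular, for every $\varepsilon>0$, $q=q^{\sol}+\osmall(1)$ as $x^2+t^2\to\infty$ with $|\Delta^{\sol}|\ge\varepsilon$.
\item $\B\subset\{|x|<4\xi_0|t|+R\}$ for some $R>0$, where $\xi_0=\max_{z\in\Z\cup\{0\}}|\Re z|$. This region is a band if all the zeros are purely imaginary, and a sector otherwise.
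\end{enumerate}
\end{theorem}

Proposition \ref{inverse} already gives the closedness of $\B$ and the formula for $q$. The next three subsections prove the rest.

\subsection{Approximation by smooth solutions}

\begin{proof}[Proof of Item (ii)]
Objects built from $q_{0n}$ carry the index $n$. By continuity,
\[
\epsilon_n:=\sup_{|t|\le T}\big(\|F_n-F\|_{H^{1,1}(0,\infty)}+\|G_n-G\|_{H^{1,1}(0,\infty)}\big)\to0.
\]
The set $K=\{(x,t):x\ge0,\ |t|\le T,\ x\notin\hat\B_t^\varepsilon\}$ is closed and disjoint from $\B$.
On $K$ the operator $A^{-1}$ is uniformly bounded, by \eqref{est} for large $x$ and by compactness for the rest.
Since $\|A_n-A\|\le C\epsilon_n$, for large $n$ the operator $A_n$ is invertible on $K$, and $\|A_n^{-1}-A^{-1}\|\le C\epsilon_n$.

By \eqref{est}, the vectors $(1+x)f$, $(1+x)\tilde\beta$, $(1+x)\tilde\omega$ and $\partial_xf$ are bounded in $L^2$ on $K$, and they change by $\ord(\epsilon_n)$ when $q_0$ is replaced by $q_{0n}$. By \eqref{q}, the same is true of the number $q$. Now
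\[
q-F=\langle f,\tilde\omega\rangle,\qquad\partial_x(q-F)=\langle\partial_xf,\tilde\omega\rangle-q\langle f,\tilde\beta\rangle.
\]
Here the second formula holds for $q_n$ by Lemma \ref{calc}, and for $q$ by passing to the limit.
The right-hand sides change by $\ord(\epsilon_n(1+x)^{-2})$ and $\ord(\epsilon_n(1+x)^{-1})$ respectively. This proves \eqref{approx} on $x\ge0$.
The same argument applies to $p$, and by Proposition \ref{inverse}(ii) this is \eqref{approx} on $x\le0$.
\end{proof}

\subsection{Behavior for large $x$ and $t$}

Let $M^{\reg}$ solve the RH problem without poles and with $r_j$ replaced by $r_j^{\reg}$. Define $q^{\reg}$ from it as in \eqref{rec}.

\begin{lemma}\label{limit}
Under Assumption \ref{A2}, $M^{\reg}$ and $q^{\reg}$ exist for all $(x,t)$ and are continuous in $(x,t)$. For fixed $k\notin\R$,
\[
M^{\reg}(x,t,k)-\delta(x,t,k)^{\sigma_3}\to0,\qquad q^{\reg}(x,t)\to0\qquad\text{as }x^2+t^2\to\infty.
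\]
\end{lemma}

\begin{proof}
Step 1. Put $s_1=r_1^{\reg}$ and $s_2=\sigma r_2^{\reg}$, and let $Q$ be the orthogonal projection $e^{\I\theta}\Ca_+e^{-\I\theta}$.
For the first row, \eqref{uv} becomes $v=\Ca_+(e^{-\I\theta}s_2u)$, $u=1+\Ca_-s_1Qs_2u$. Hence
\begin{equation}\label{neumann}
u-1=\sum_{n\ge1}(\Ca_-s_1Qs_2)^n1,
\end{equation}
and by Assumption \ref{A2} the series converges in $L^2$, uniformly in $(x,t)$. Then
\begin{equation}\label{Mreg}
M_{11}^{\reg}=1+\Ca(s_1Qs_2u),\qquad M_{12}^{\reg}=\Ca(e^{-\I\theta}s_2u),\qquad q^{\reg}=-\frac1\pi\int_\R e^{-\I\theta}s_2u\,dk.
\end{equation}
The second row is found in the same way from $v=1-\Ca_+s_2\bar Qs_1v$, where $\bar Qh=\overline{Q\bar h}$. This gives existence and continuity.

Step 2. The function $\delta$ depends only on the direction of $(x,t)$, and does so continuously. So it suffices to consider sequences with $\tau=\sqrt{x^2+t^2}\to\infty$ and $(x,t)/\tau\to(x_*,t_*)$.
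Let $h\in C_c^\infty(\R)$ be supported where $\pm(x_*+4t_*k)>0$.
For large $\tau$ and $\pm y\ge0$ we have $|\partial_k\theta+y|\ge c\tau+|y|$ and $|\partial_k^2\theta|\le8\tau$ on the support of $h$. One integration by parts gives
\[
\Big|\int_\R h\,e^{-\I(\theta+ky)}dk\Big|\le\frac C{\tau+|y|},\qquad\pm y\ge0.
\]
Hence $\Ca_\pm(e^{-\I\theta}h)\to0$ in $L^2$, and $\int e^{-\I\theta}h\,dk\to0$.
Such functions $h$ span a dense subspace of $L^2$ and of $L^1$. Therefore $Q$ and $\bar Q$ converge strongly to multiplication by the indicator $\chi$ of $\{x_*+4t_*k<0\}$, and $e^{-\I\theta}\to0$ weak-$*$ in $L^\infty$.

Step 3. Passing to the limit in each term of \eqref{neumann}, we find that $u-u_*\to0$ in $L^2$, where $u_*=1+\Ca_-(\chi s_1s_2u_*)$.
Then $s_2u$ converges in $L^1$ and in $L^2$, and \eqref{Mreg} gives
\[
M_{12}^{\reg}\to0,\qquad q^{\reg}\to0,\qquad M_{11}^{\reg}\to d:=1+\Ca(\chi s_1s_2u_*).
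\]
The limit satisfies $d_+=d_-(1+\chi\sigma r_1r_2)$, and so does $\delta_*=\delta(x_*,t_*,\cdot)$.
The function $\ln(1+\sigma r_1r_2)$ lies in $H^1(\R)$, and its imaginary part lies in $(-\pi/2,\pi/2)$.
So $\delta_*^{\pm1}$ is $\ord(|k-k_0|^{-1/4})$ at the jump $k_0$ of $\chi$, if there is one, and is bounded elsewhere \cite[\S8]{Gakhov}.
Thus $\delta_*^{\pm1}-1$ lie in the Hardy spaces, and Liouville's theorem gives $d/\delta_*=1$.
The second row gives $M_{21}^{\reg}\to0$ and $M_{22}^{\reg}\to1/\delta_*$ in the same way.
\end{proof}

\begin{proof}[Proof of Items (iii) and (iv)]
Let $P(k)=(e_1,e_2)k^L+\cdots$ be a row of polynomials. The row
\[
m=P\,M^{\reg}\operatorname{diag}(1/\Pi_1,1/\Pi_2)
\]
is normalized to $(e_1,e_2)$ and has the jump in \eqref{RH}. By the definition of $n_z$, its residue conditions are
\begin{equation}\label{lin}
P(z)M^{\reg}(z)n_z=0,\qquad z\in\Z.
\end{equation}
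These are $2L$ linear equations for the $2L$ lower coefficients of $P$, with determinant $\Delta:=D[M^{\reg}(z)n_z]$.
If $\Delta=0$, there is a nonzero row $m$ with $e_1=e_2=0$, so $A$ is not injective.
If $\Delta\ne0$, we obtain both rows of $M$, and Cramer's rule for the coefficient of $k^{L-1}$ in $P_2$ gives
\begin{equation}\label{dress}
q=q^{\reg}+D_1[M^{\reg}(z)n_z]/\Delta.
\end{equation}
So $\B=\{\Delta=0\}$, and we put $\Delta_1=q^{\reg}\Delta+D_1[M^{\reg}(z)n_z]$.
The determinants are polynomials in their arguments, $|n_z|=1$, and $\delta(x,t,z)^{\pm1}$ is bounded. Hence Lemma \ref{limit} gives (iii).

If $x\ge4\xi_0|t|+R$, then $|c_z|\le Ce^{-2|\Im z|R}$ by \eqref{cz}.
So as $R\to\infty$, $n_z$ tends uniformly in this region to $(1,0)^T$ on $\Z_1$ and to $(0,1)^T$ on $\Z_2$. By \eqref{asym},
\[
\Delta=\pm V_1V_2\prod_{z\in\Z_1}\delta(x,t,z)\prod_{z\in\Z_2}\delta(x,t,z)^{-1}+\osmall(1),
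\]
where $V_j\ne0$ is the Vandermonde determinant of $\Z_j$. For large $R$ the region therefore misses $\B$, and the symmetry of $\B$ gives (iv).
\end{proof}

\subsection{Blow-up at the points of $\B$}

So far we have shown that the denominator of $q$ vanishes on $\B$, which is the form of blow-up established in \cite{RS23}. It remains to exclude cancellation against the numerator.

\begin{proof}[End of the proof of Item (i)]
Step 1: $\B$ has no interior. By approximation, $A$ is of class $C^1$ and \eqref{dA} holds for $H^{1,1}$ data.
Suppose that $\B$ contains a disc. Near a point where $\dim\ker A\ge1$ is minimal on the disc, this dimension is constant, so $\ker A$ and $\ker A^T$ have $C^1$ local bases.
Let $u$ be a $C^1$ section of $\ker A$ and let $\tilde u\in\ker A^T$. Then
\[
0=\langle\tilde u,\partial_x(Au)\rangle=\langle\tilde u,f\rangle\langle g,u\rangle.
\]
So on a smaller disc either $g$ annihilates $\ker A$ or $f$ annihilates $\ker A^T$. The cases are symmetric; take the first.
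By \eqref{dA}, $\partial_xu\in\ker A$. Hence $\langle\partial_xg,u\rangle=-\langle g,\partial_xu\rangle=0$, and \eqref{dA} gives $\partial_tu\in\ker A$ as well. Thus $\ker A$ is a fixed subspace on the disc.

Fix $u\ne0$ in it. The function $W(x,t)=\langle g,u\rangle$ solves $\partial_tW=-\I\partial_x^2W$ on $\R^2$ and vanishes on the disc.
By Holmgren's theorem \cite[Theorem 8.6.8]{H}, a distributional solution of this equation that vanishes on a disc vanishes on the horizontal strip spanned by the disc.
So $(H_Gu)(y)=W(x+y,t)=0$ and $u=H_FH_Gu=0$, a contradiction.

Step 2: a criterion for regularity. For $\lambda>0$ put $\phi=(\langle\beta,e^{-\lambda y}\rangle,\,1+\langle\omega,e^{-\lambda y}\rangle)^T$, and define $\tilde\phi$ from $\tilde\beta,\tilde\omega$ in the same way.
Let a sequence of regular points converge, and let $\phi,\tilde\phi$ be bounded along it for each $\lambda$. We claim that the limit is regular.
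If $\|\beta\|\to\infty$ along a subsequence, then $\beta/\|\beta\|\to0$ weakly, because the exponentials span a dense subspace.
By $\beta=f+H_FH_G\beta$ and compactness, it then tends to $0$ in norm, which is absurd.
So $\beta$ is bounded, and likewise $\tilde\beta$. Their weak limit points solve $A\beta=f$ and $A^T\tilde\beta=g$ at the limit point. By \eqref{GLM}, the RH problem is solvable there.

Step 3. Off $\B$, Lemma \ref{calc} gives
\begin{equation}\label{lax}
\partial_x\phi=\begin{pmatrix}\lambda&-q\\-p&0\end{pmatrix}\phi,\qquad
\I\partial_t\phi+\sigma_3\partial_x^2\phi=2p\begin{pmatrix}q&0\\\lambda&-q\end{pmatrix}\phi,
\end{equation}
and similar equations for $\tilde\phi$. For $H^{1,1}$ data they hold in distributions, since $\phi_n,q_n,p_n$ converge locally uniformly off $\B$.
Suppose that $q$ and $p$ are bounded on the regular points of a bounded open rectangle $\mathcal I\times\mathcal J$. We must show that all its points are regular.

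Let $\mathcal J'$ be the set of $t\in\mathcal J$ for which $\mathcal I\times\{t\}$ contains a regular point. It is open, and nonempty by Step 1.
The first equation in \eqref{lax}, Gronwall's inequality and Step 2 show that all of $\mathcal I\times\mathcal J'$ is regular.

Fix $x_1\in\mathcal I$ and $\lambda$. Take a test function $\varphi\ge0$ of integral $1$ supported in a short interval $\mathcal I'\ni x_1$, and put $\psi(t)=\int\varphi\phi\,dx$.
If $\mathcal I'$ is short enough, the first equation gives $\max_{\mathcal I'}|\phi|\le2|\psi|$ for all $t\in\mathcal J'$.
The second, after two integrations by parts, then gives $|\psi'|\le C|\psi|$.
So $\phi(x_1,t)$ is bounded on each component of $\mathcal J'$, and the same holds for $\tilde\phi$.
By Step 2, no component has an endpoint in $\mathcal J$. Hence $\mathcal J'=\mathcal J$.
\end{proof}

\begin{remark}[Concluding remarks to Theorem \ref{main}]
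\begin{enumerate}[(i)]
\item Assumption \ref{A2} is an open condition by Proposition \ref{direct}. So if $q_0$ satisfies it, Theorems \ref{schwartz} and \ref{main} apply to $q_{0n}$ for large $n$. The $q_n$ in \eqref{approx} are then blowing-up Schwartz solutions in the sense of \cite[Definition 2]{RS23}, with amendment (b).
\item The argument gives no rate in \eqref{asym}, and none is claimed in \cite{RS23}. For rates and for the radiation term, see \cite{RS19,LYF}.
\end{enumerate}
\end{remark}

\appendix
\section{Comparison with the original statement}\label{app}

For $\sigma=1$ and even $q_0$, problem \eqref{RH} is that of the local focusing NLS equation, so $\B$ is empty and $q$ is even in $x$.
For $q_0=N\sech x$, the zeros are $\pm\I(N+\frac12-j)$ with integers $1\le j<N+\frac12$, and $|b|^2=1-|a_1|^2=\sin^2(\pi N)\sech^2(\pi k)$ \cite{SY}.

\medskip\noindent\textbf{(a) The blow-up set.}
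The set in \cite{RS23} is the union of the zero sets of $L$ successive denominators. The RH problem is solved there outside this union, so the union contains $\B$, and \eqref{approx} holds for it a fortiori.
Take $N=2$ and let $(\I/2,-3\I/2)$ be the first pair of zeros. The first denominator is $C_1+C_2e^{-4x+8\I t}$ with $C_1C_2\ne0$. It has real zeros, although $q$ is smooth.

\medskip\noindent\textbf{(b) The reflected term.}
Choose $\xi,\eta>0$ with $\xi\cot\xi=\eta\coth\eta=:\kappa$. Put $\mu=(\xi^2+\kappa^2-\eta^2)^{1/2}$, $\sigma=\operatorname{sign}\sin\xi$ and $\Z=\{\pm\xi\pm\I\eta\}$. Substitution shows that
\[
\mu^2-(z-\I\kappa)^2=\frac{2\xi\eta}{\sin\xi\,\sinh\eta}\,e^{\I z},\qquad z\in\Z.
\]
So for a suitable $c>0$, the function $\ell(k)=c(k-\mu-\I\kappa)$ satisfies $\ell(z)\overline{\ell(-\bar z)}=\sigma e^{\I z}$ on $\Z$.
Put $X=x-\frac14$, $w_z=\ell(z)e^{\I\theta(X,t,z)}$ and $h_z=(1,w_z)^T$.
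The corresponding norming constants satisfy \eqref{sym}, so $q=D_1[h_z]/D[h_z]$ is a two-soliton of \eqref{nnls}.
With $V$ the Vandermonde determinant of $\Z$, Taylor expansion gives
\[
D=-2c^2V(X^2+2\I t)+\osmall(X^2+|t|),\qquad D_1=\ord(X^2+|t|).
\]
Thus $(\frac14,0)$ is a singular point near which $q$ is bounded.

This solution has a regular profile at some time. Indeed, let $\zeta=-\xi+\I\eta$. As $t\to+\infty$, uniformly for $x\ge0$,
\[
\frac{|D|}{\prod_z|h_z|}=\frac{4\,|\xi^2w_{\bar\zeta}-(\xi^2+\eta^2)w_\zeta|}{|h_\zeta|\,|h_{\bar\zeta}|}+\osmall(1).
\]
This is bounded away from zero, since $|w_\zeta w_{\bar\zeta}|$ is constant and $w_\zeta/w_{\bar\zeta}$ stays on a non-real ray.
By symmetry, $q(\cdot,t_1)$ is regular on $\R$ for large $t_1$. It is then a reflectionless Schwartz function, which we may take as $q_0$.

\medskip\noindent\textbf{(c) The phase shifts.}
The soliton in \cite{RS23} is obtained from $M^{\reg}\to I$, that is, with $\delta=1$.
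Take $N=9/8$. The zeros are $\pm\I\rho$ with $\rho=5/8$, and $|r_j^{\reg}|\le\tan(\pi/8)<1$.
With $\delta=1$ the soliton has modulus $2\rho\sech(2\rho x-\ln\lambda)$, where $\lambda=|\dot\alpha_1(\I\rho)/\dot a_1(\I\rho)|$.
The maximum principle for $a_1/\alpha_1$ gives $\lambda>1$. This profile is not even, so it cannot be the limit of $|q|$.

\medskip\noindent\textbf{Avoiding the singularities.}
In \cite{RS23} the limit is taken avoiding the points where the soliton is infinite. A margin is needed, since otherwise the statement would force the poles of $q$ and $q^{\sol}$ to coincide exactly near infinity.
We check that the margin $|\Delta^{\sol}|\ge\varepsilon$ excludes only points near which the soliton is singular or large.

Put $h_z=\delta(x,t,z)^{\sigma_3}n_z$ and $h_z(s)=e^{-\I zs\sigma_3}h_z$; this shifts $x$ by $s$ with $\delta$ frozen.
Where $D[h_z(s)]\ne0$, let $P(s,k)=k^LI+\cdots$ be the matrix polynomial with $P(s,z)h_z(s)=0$ on $\Z$.
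Then $\det P=\Pi_1\Pi_2$ and $\partial_sP+\I k[\sigma_3,P]=UP$, where $U$ is the off-diagonal matrix formed by the soliton's $q$ and $p$. (The difference of the two sides has degree less than $L$ and annihilates the $h_z(s)$.)
We claim that if $D[h_z(s)]\ne0$ and $|U|\le C$ for $|s|\le1/C$, then $|\Delta^{\sol}(x,t)|\ge\varepsilon(C)>0$.

Otherwise, take a sequence along which $h_z\to h_z^*\ne0$ and $D[h_z^*]=0$.
Divide each column of $P$ by the largest modulus of its coefficients on the interval.
By the Arzel\`a--Ascoli theorem, a subsequence converges to a polynomial with nonzero columns that solves the same equation with a bounded $U$.
Comparing the top powers of $k$ shows that the leading coefficient of its $j$-th column is a nonzero constant multiple of the $j$-th basis vector.
So its determinant is not zero, and since $\det P$ is fixed, the divisors stay bounded.
Hence $P(0,\cdot)$ has a monic limit point $P^*$ with $P^*(z)h_z^*=0$.
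As $D[h_z^*]=0$, some nonzero row of degree less than $L$ also annihilates the $h_z^*$.
Its determinant with either row of $P^*$ has degree less than $2L$ and vanishes on $\Z$, so it is zero. Then the row itself is zero, a contradiction.

\end{document}
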